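\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Regular Cauchy data with linear momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct maximal, asymptotically flat vacuum initial data with non-zero linear momentum whose metric and extrinsic curvature have expansions at space-like infinity, to all orders, in powers of the radius and without logarithms. The conformal class is prescribed and need not be smooth at infinity. This removes the restriction to zero momentum in the theorem of Dain and Friedrich. When the conformal metric is flat near infinity we obtain convergent expansions, for zero and non-zero momentum alike. Data of this kind are dense among all maximal asymptotically flat vacuum data.
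\end{abstract}

\section{Introduction}

Far from an isolated body the Newtonian potential is a convergent series in the inverse distance. It makes no difference whether the body is moving. In General Relativity the motion enters the constraint equations quadratically, and it tends to produce logarithms. Are these logarithms a property of moving systems, or only of the free data that are usually chosen?

A \emph{maximal vacuum initial data set} is a three-manifold $\tilde S$ with a Riemannian metric $\tilde h_{ab}$ and a symmetric trace-free tensor $\tilde\Psi_{ab}$ such that $\tilde D^a\tilde\Psi_{ab}=0$ and $\tilde R=\tilde\Psi_{ab}\tilde\Psi^{ab}$. We consider data with one asymptotically flat end, and we ask for expansions
\begin{equation}\label{exp}
\tilde h_{ij}\sim\Big(1+\frac{2m}{\tilde r}\Big)\delta_{ij}+\sum_{k\ge2}\frac{\tilde h^k_{ij}}{\tilde r^k},
\qquad
\tilde\Psi_{ij}\sim\sum_{k\ge2}\frac{\tilde\Psi^k_{ij}}{\tilde r^k},
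\end{equation}
whose coefficients are smooth functions on the sphere. Such expansions are the input for Friedrich's analysis of the evolution near space-like infinity \cite{F98}.

Suitable slices of stationary space-times have convergent expansions \cite{BS,D01}. Dain and Friedrich \cite{DF,D02} obtained \eqref{exp} for a large class of non-stationary data, with a smooth conformal metric, angular momentum, and zero linear momentum. For non-zero linear momentum they found a logarithmic term, also computed in \cite{GKP}. They concluded that it is always present if the conformal metric is smooth, and boosted data have been set aside for this reason in later work, see for example \cite{VK}. Their computation, however, assumes an additional condition on the subleading part of the extrinsic curvature. We show that without this condition all the logarithms can be removed.

Other methods give data with linear momentum and controlled asymptotics. Gluing produces ends which are exactly Kerr \cite{CS,CD}, and the constructions in \cite{FST,N} produce ends which approach Kerr at a prescribed rate. None of them keeps a given conformal class. Here the data are maximal and only the extrinsic curvature is adjusted.

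We use the conformal setting of \cite{DF}. Let $S$ be a closed connected three-manifold, $i\in S$, and $\tilde S=S\setminus\{i\}$. Take coordinates $x^j$ on a ball $B$ centered at $i$, and put $r=|x|$, $n=x/r$. Extend $r$ smoothly to $\tilde S$ with $0<r\le1$. Let $\A$ be the space of smooth functions on $\tilde S$ which, as functions of $(r,n)$, extend smoothly to $r=0$. A smooth tensor on $\tilde S$ is in $r^\nu\A$ if its Cartesian components are. It is called \emph{negligible} if this holds for all $\nu$.

On the conformal metric $h_{ab}$ we assume that
\begin{equation}\label{H}
h_{ij}-\delta_{ij}\in r^3\A,\qquad\text{the lowest eigenvalue of $-L$ is positive},
\end{equation}
where $L=D^aD_a-R/8$. Every smooth conformal class of positive Yamabe type has such a representative: rescale so that the Ricci tensor vanishes at $i$, and use normal coordinates \cite[Sect.~3.1]{DF}. The same normalization covers the non-smooth metrics $h^1+r^3h^2$, with $h^1,h^2$ smooth, which occur for stationary space-times \cite{D01}.

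Let $\Psi_{ab}$ be a TT tensor on $\tilde S$, that is, symmetric, trace-free and divergence-free. Let $\theta>0$ solve
\begin{equation}\label{Lich}
L\theta=-\tfrac18|\Psi|^2\theta^{-7}\quad\text{on }\tilde S,\qquad \lim_{r\to0}r\theta=1 .
\end{equation}
Then $\tilde h=\theta^4h$ and $\tilde\Psi=\theta^{-2}\Psi$ are maximal vacuum data. Put $\hat\theta=r\theta$ and $O=\delta-2n\otimes n$. In the coordinates $\tilde x=x/r^2$ the data are
\[
\tilde h=\hat\theta^4\,OhO,\qquad \tilde\Psi=r^6\hat\theta^{-2}\,O\Psi O .
\]
We call a TT tensor \emph{admissible} if $\Psi-\Psi_P\in r^{-3}\A$ near $i$ for some $P\in\mathbb R^3$, where
\[
\Psi_P^{ab}=\frac{3}{2r^4}\big(-P^an^b-P^bn^a-(\delta^{ab}-5n^an^b)P^cn_c\big)
\]
is the Bowen--York tensor \cite{BY} in the inverted coordinates. The linear momentum of the data is $P$. With the conventions of \cite{DF} the angular momentum is
\[
J=\frac1{8\pi}\lim_{r\to0}\int_{S^2}r^3\,n\times(\Psi n)\,d\omega .
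\]
If $\Psi$ is admissible and $\hat\theta\in\A$, then \eqref{exp} holds and can be differentiated term by term. We measure changes of $\Psi$ by
\[
\|\Psi\|_*=\sup_{\tilde S}\big(r^4|\Psi|+r^5|D\Psi|\big).
\]

\begin{theorem}\label{T1}
Let $h$ satisfy \eqref{H}, and let $P\ne0$.

(i) Let $\Psi_0$ be admissible with momenta $P$, $J$, and let $\eta>0$. Then there is an admissible $\Psi$ with the same momenta such that $\|\Psi-\Psi_0\|_*<\eta$ and the solution of \eqref{Lich} satisfies $r\theta\in\A$.

(ii) If $h$ has no conformal Killing field on $S$, then for every $J$ there is an admissible $\Psi$ with momenta $P$, $J$ and $r\theta\in\A$.
\end{theorem}

Together with \cite{DF}, this shows that a smooth conformal class of positive type without conformal Killing fields carries data satisfying \eqref{exp} for every value of $(P,J)$. The expansions in \cite{DF} and in Theorem~\ref{T1} are asymptotic. For metrics which are flat near $i$ we can make them converge.

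\begin{theorem}\label{T2}
Let $h$ satisfy \eqref{H} and be equal to $\delta$ near $i$. Let $\Psi_0$ be admissible with arbitrary momenta $P$, $J$, and let $\eta>0$. Then there is an admissible $\Psi$ with the same momenta such that $\Psi=\Psi_0$ for $r\ge\eta$, $\|\Psi-\Psi_0\|_*<\eta$, and $r\theta$ and $r^4\Psi$ are real analytic functions of $(r,n)$ up to and including $r=0$. In particular the series \eqref{exp} converge to the data for large $\tilde r$.
\end{theorem}

Below, $W^{k,p}_{-q}$ is the usual weighted Sobolev space of fields which decay like $\tilde r^{-q}$.

\begin{corollary}\label{C3}
Let $(\tilde h,\tilde\Psi)$ be smooth, complete, maximal vacuum data with one end and no boundary. Assume that $\tilde h-\delta\in W^{2,p}_{-q}$ and $\tilde\Psi\in W^{1,p}_{-1-q}$, where $p>3$ and $1/2<q<1$. Then the data are a limit, in these spaces, of maximal vacuum data which are conformally flat near infinity and have convergent expansions \eqref{exp}. The ADM energy and linear momentum converge.
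\end{corollary}

The mechanism is the following. At each order in $r$, one spherical harmonic of the source in \eqref{Lich} is resonant and produces a logarithm. The source contains the product of $\Psi_P$ with the higher order terms of $\Psi$. If $P\ne0$, this product can give the resonant harmonic any value (Lemma~\ref{key}). The value needed depends on the multipole moments of $\theta$, which in turn depend on all of $\Psi$. We resolve this circularity with fixed point arguments. The use of free data to cancel finitely many terms of an expansion also appears in \cite{FST}.

\section{The Hamiltonian constraint and its logarithmic terms}

\begin{lemma}\label{exist}
Let $\Psi$ be $C^1$ on $\tilde S$ with $r^4|\Psi|\le M$. Then \eqref{Lich} has a unique positive solution. There are constants $c>0$ and $C=C(M)$ such that $\theta\ge c/r$ and $|\theta-1/r|\le C$. The solutions for two such tensors satisfy $|\theta-\theta'|\le C\sup r^4|\Psi-\Psi'|$.
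\end{lemma}

\begin{proof}
By \eqref{H}, $h\in W^{4,p}(S)$ for $p<3$. Rescaling by the first eigenfunction of $L$ preserves this regularity and gives $R>0$. So Lemmas 3.1, 3.2 and Theorem 3.4 of \cite{DF} apply. They show that $(-L)^{-1}$ preserves positivity, and that there is a solution $\theta=\theta_G+u$ with $u\ge0$ continuous. Here $\theta_G>0$ is the Green function with pole at $i$, and $\theta_G-1/r$ is bounded.

It follows that $\theta\ge c/r$ and $0\le-Lu\le C/r$, which bounds $u$. The difference of two solutions satisfies
\[
(-L+V)(\theta-\theta')=\tfrac18(|\Psi|^2-|\Psi'|^2)\theta^{-7}
\]
with $V\ge0$, and this gives the last estimate.

For uniqueness, the quotient $y$ of two solutions for the same $\Psi$ tends to $1$ at $i$. In the physical metric of the denominator it satisfies $\tilde D^a\tilde D_ay=\frac18|\tilde\Psi|^2(y-y^{-7})$. The maximum principle gives $y=1$.
\end{proof}

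From now on we take components of $\Psi$ in $B$ with respect to the orthonormal frame $h^{-1/2}\partial_j$. Trace-free tensors then become trace-free matrices with the Euclidean norm. The divergence differs from the flat divergence $\dv_0$ by $r^2$ times an operator in $r\partial_j$ with coefficients in $\A$.

Let $N=r\partial_r$ and $\psi=r^5\Psi$. Let $\Hh_l$ be the space of real spherical harmonics of degree $l$, and $\Pi_l$ the projection onto it. Equation \eqref{Lich} reads
\begin{equation}\label{polar}
\big(N(N-1)+\Delta_{S^2}+r^3\mathcal D\big)\hat\theta=-\tfrac18|\psi|^2\hat\theta^{-7},
\end{equation}
where $\mathcal D$ is a second order operator in $r\partial_j$ with coefficients in $\A$. Insert formal series $\psi=\sum_{k\ge1}r^k\psi_k$, with $\psi_1=r^4\Psi_P$, and $\hat\theta=\sum_{k\ge0}r^k\theta_k$, with $\theta_0=1$. This gives
\begin{equation}\label{rec}
\big(k(k+1)+\Delta_{S^2}\big)\theta_{k+1}=G_{k+1},\qquad k\ge0 .
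\end{equation}
Here $G_1=0$, $G_2=-\frac18|\psi_1|^2$, and for $k\ge2$
\begin{equation}\label{Gk}
G_{k+1}=-\tfrac14\,\psi_1\cdot\psi_k+\big(\text{terms in }\psi_1,\dots,\psi_{k-1},\theta_0,\dots,\theta_{k-1}\big).
\end{equation}
Equation \eqref{rec} can be solved if and only if
\begin{equation}\label{obs}
\Pi_kG_{k+1}=0 ,
\end{equation}
and then $\Pi_k\theta_{k+1}$ is free. In particular $\theta_1$ is a constant, equal to $m/2$. With $\mu=P\cdot n$ we have $|\psi_1|^2=\frac92|P|^2+9\mu^2$. So \eqref{obs} holds for $k=0,1$, and one condition remains for each $k\ge2$.

\section{Solutions of the momentum constraint}

\subsection{Modes on Euclidean space}

Write a symmetric trace-free tensor as
\[
\Psi=r^{-3}\Big[\tfrac12\alpha\,(3n\otimes n-\delta)+n\otimes\beta+\beta\otimes n+\tau\Big].
\]
Here $\alpha$ is a function, $\beta$ a one-form and $\tau$ a symmetric trace-free tensor on the unit sphere, all depending on $r$. The scalar product of two such brackets is $\frac32\alpha\alpha'+2\beta\cdot\beta'+\tau\cdot\tau'$. The radial and tangential parts of $r^4\dv_0\Psi$ are
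\begin{equation}\label{div}
N\alpha+\dv\beta,\qquad N\beta-\tfrac12d\alpha+\dv\tau ,
\end{equation}
where these operators act on the sphere.

For $Y\in\Hh_l$ let $\lambda=l(l+1)$, and let $Y^\circ$ be the trace-free Hessian of $Y$. Then $\dv Y^\circ=(1-\lambda/2)\,dY$. The divergence maps symmetric trace-free tensors on $S^2$ bijectively onto the one-forms without an $l=1$ part. For $l\ge2$ and any function $f(r)$, both expressions in \eqref{div} vanish for the tensors
\begin{equation}\label{modes}
\begin{aligned}
E[f,Y]:&\quad \alpha=fY,& \beta&=\frac{Nf}{\lambda}\,dY,& \tau&=\frac{2N^2f-\lambda f}{\lambda(\lambda-2)}\,Y^\circ,\\
M[f,Y]:&\quad \alpha=0,& \beta&=\frac{f}{\sqrt\lambda}\,{*dY},& \tau&=\frac{2Nf}{\sqrt\lambda\,(\lambda-2)}\,{*Y^\circ},
\end{aligned}
\end{equation}
where $*$ is rotation by a right angle.

These modes, together with those with $l\le1$, give all flat TT tensors in a punctured ball \cite[Sect.~4.1]{DF}, \cite{BO}. The modes with $l\le1$ are $\Psi_P$, two families $\Psi_J$, $\Psi_A$ homogeneous of degree $-3$, and a family $\Psi_Q$ of degree $-2$. The tensor $\Psi_J$ has $\beta=3J\times n$ and $\alpha=\tau=0$. The coefficient $\psi_1$ has $(\alpha,\beta,\tau)=(3\mu,-\frac32d\mu,0)$.

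The next lemma is the basis of both theorems.

\begin{lemma}\label{key}
Let $P\ne0$. For each $k\ge2$ there is a linear map $t\mapsto(Y_t,Z_t)$ from $\Hh_k$ to $\Hh_{k+1}\times\Hh_k$ with the following properties. Put
\[
\T[f,t]=E[f,Y_t]+M[f,Z_t],\qquad \T[r^{k-2},t]=r^{k-5}\,T_k(t).
\]
Then
\[
\Pi_k\big(\psi_1\cdot T_k(t)\big)=t,\qquad \|Y_t\|_{L^2}+\|Z_t\|_{L^2}+\|T_k(t)\|_{L^2}\le C|P|^{-1}\|t\|_{L^2},
\]
with $C$ independent of $k$. The Cartesian components of $T_k(t)$ contain only harmonics of degree at most $k+3$.
\end{lemma}

\begin{proof}
Take $Y\in\Hh_{k+1}$, $Z\in\Hh_k$ and $f=r^{k-2}$, and let $T=r^{5-k}(E[f,Y]+M[f,Z])$. Use polar angles $(\vartheta,\varphi)$ about $P$. Then
\[
\psi_1\cdot T=\frac92\,\mu Y-\frac{3(k-2)}{(k+1)(k+2)}\,d\mu\cdot dY\pm\frac{3|P|}{\sqrt{k(k+1)}}\,\partial_\varphi Z ,
\]
where the sign depends on the orientation. Apply $\Pi_k$ to the identity
\[
\Delta_{S^2}(\mu Y)=-\big(2+(k+1)(k+2)\big)\mu Y+2\,d\mu\cdot dY .
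\]
This gives $\Pi_k(d\mu\cdot dY)=(k+2)\,\Pi_k(\mu Y)$. Therefore
\begin{equation}\label{pair}
\Pi_k(\psi_1\cdot T)=\frac{3(k+7)}{2(k+1)}\,|P|\,\Pi_k(Y\cos\vartheta)\pm\frac{3|P|}{\sqrt{k(k+1)}}\,\partial_\varphi Z .
\end{equation}
For the orthonormal harmonics of azimuthal order $j$ we have
\[
\Pi_k(Y_{k+1,j}\cos\vartheta)=\Big(\frac{(k+1)^2-j^2}{(2k+1)(2k+3)}\Big)^{1/2}Y_{kj}.
\]
If $|j|\le k/2$, this factor is at least $\sqrt3/4$. If $|j|>k/2$, the operator $\partial_\varphi/\sqrt{k(k+1)}$ acts by a factor of modulus at least $1/\sqrt6$. So we solve for the part of $t$ with $|j|\le k/2$ using $Y$, and for the rest using $Z$.

The bound on $T_k$ follows from \eqref{modes}, since $\|dY\|_{L^2}=\sqrt\lambda\,\|Y\|_{L^2}$ and $\|Y^\circ\|_{L^2}\le\lambda\|Y\|_{L^2}$. Finally, a mode of degree $l$ has Cartesian components of degree at most $l+2$.
\end{proof}

\subsection{The first logarithm}

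Let us compare with \cite{DF,D02}. Suppose that $h$ is smooth at $i$ and $P\neq0$. Then $\mathcal D1$ is an odd function of $n$ at $r=0$. So \eqref{obs} for $k=2$ reads
\begin{equation}\label{first}
\Pi_2(\psi_1\cdot\psi_2)=\tfrac74\,m\,\Pi_2|\psi_1|^2=\tfrac{21}2\,m|P|^2\wp_2(\cos\vartheta),
\end{equation}
where $\wp_l$ is the Legendre polynomial. If the left side vanishes, the mismatch produces the term $\frac{21}{40}m|P|^2\wp_2\,r^2\log r$ in $\theta$. This is the logarithm found in \cite{DF,D02}.

The left side need not vanish. The tensor $r^{-3}\psi_2$ is a flat TT tensor, so by \eqref{div} its $\beta$ is co-exact and its $\alpha$ has no $l=1$ part. The axially symmetric part of $\psi_1\cdot\psi_2$ thus comes from $\frac92\mu\alpha$ alone. Since $\Pi_2(\wp_3\cos\vartheta)=\frac37\wp_2$, equation \eqref{first} forces the axially symmetric $l=3$ part of $\alpha$ to be
\[
\tfrac{49}{9}\,m|P|\,\wp_3(\cos\vartheta).
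\]
Hence regular data with $mP\ne0$ must carry this octupole. In particular, the order $\Psi-\Psi_0=O(r^{-3})$ in Theorem~\ref{T1} cannot be improved in general.

\subsection{Formal solutions for curved metrics}

\begin{lemma}\label{formal}
Let $f\in r^\nu\A$ be a vector field, where $\nu\ge-2$ is an integer. Then there is a symmetric trace-free $U\in r^{\nu+1}\A$, supported in $B$, such that $\dv U-f$ is negligible.
\end{lemma}

\begin{proof}
The difference $\dv-\dv_0$ raises the order. By induction and Borel's lemma it therefore suffices to solve the flat homogeneous problem
\[
\kappa\alpha+\dv\beta=f_1,\qquad \kappa\beta-\tfrac12d\alpha+\dv\tau=f_2
\]
on $S^2$, for each integer $\kappa\ge\nu+4\ge2$. Take $\beta$ with only an $l=1$ part, and put $\alpha=(f_1-\dv\beta)/\kappa$. In the $l=1$ part of the second equation, $\beta$ is then multiplied by $\kappa-1/\kappa$ if it is exact, and by $\kappa$ if it is co-exact. This determines $\beta$. The rest of the second equation determines $\tau$.
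\end{proof}

When $f$ ranges over a finite-dimensional space, we choose $U$ to be linear in $f$.

\section{Proof of Theorem \ref{T1}}

Let $(\Lc v)_{ab}=D_av_b+D_bv_a-\frac23h_{ab}D_cv^c$. Fix a smooth function $\chi$ on $\mathbb R$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\chi_\eps=\chi(r/\eps)$, and let $\chi_*$ be a fixed cut-off of this form supported in $B$. We first record a version of the pointwise Schauder estimate.

\begin{lemma}\label{taylor}
Let $A$ be $L$ or $\dv\Lc$, and let $A_0$ be the same operator for the flat metric. Let $j\ge0$ be an integer, and suppose that on $\tilde S$
\[
|u|\le M\min(1,r^{j-1/2}),\qquad |Au|\le Mr^{j-3/2}.
\]
Then $|\partial u|\le CMr^{j-3/2}$. Moreover, there is a unique homogeneous polynomial $u'$ of degree $j$ with $|u-\chi_*u'|\le CMr^{j+1/2}$. It satisfies $A_0u'=0$, and its coefficients are bounded by $CM$. The constant $C$ depends only on $j$ and the background.
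\end{lemma}

\begin{proof}
Apply the interior $W^{2,4}$ estimates on the rescaled annuli $\rho<r<2\rho$. They bound the $L^4$ means of $r\partial u$ and $r^2\partial^2u$ by $CM\rho^{j-1/2}$, and they give the pointwise bound on $\partial u$. We have $A-A_0=O(r^3)\partial^2+O(r^2)\partial+O(r)$. So the means of $g=A_0(\chi_*u)$ are at most $CM\rho^{j-3/2}$.

Since $u$ is bounded, $\chi_*u=\Gamma*g$, where $\Gamma$ is the fundamental solution of $A_0$, homogeneous of degree $-1$. Subtract from $\Gamma(x-y)$ its Taylor polynomial of degree $j$ in $x$. The coefficients of this polynomial are $O(|y|^{-1-j})$, hence integrable against $g$. Treating $|y|<2|x|$ and $|y|>2|x|$ separately, we find that $\chi_*u$ is a polynomial of degree at most $j$, annihilated by $A_0$, plus $O(Mr^{j+1/2})$. The terms of degree less than $j$ vanish by the bound on $u$.
\end{proof}

We start from a trace-free tensor $\Phi_*$. In case (i) take $\Phi_*=\Psi_0$. In case (ii) take $\chi_*(\Psi_P+\Psi_J)$, whose divergence is in $r^{-2}\A$, and correct it by Lemma~\ref{formal}. In both cases $\dv\Phi_*$ is negligible and orthogonal to the conformal Killing fields. We may assume $\eta\le1$.

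\subsection{Formal solutions with given multipoles}

Let $z=(z_j)_{j\ge0}$, with $z_j=(u_j,v_j)$. Here $u_j$ is a harmonic polynomial, $v_j$ is a polynomial vector field with $\dv_0\Lc_0v_j=0$, and both are homogeneous of degree $j$.

By Lemma~\ref{formal} there are tensors $U_j(t)\in r^j\A$ and $W_j(v_j)\in r^{j+2}\A$, linear in $t\in\Hh_{j+2}$ and in $v_j$, such that
\[
\dv\big(r^{j-3}T_{j+2}(t)+U_j(t)\big)\quad\text{and}\quad\dv\big(\Lc v_j+W_j(v_j)\big)
\]
are negligible. Consider the formal series
\begin{equation}\label{fpsi}
\psi=r^5\Big[\Phi_*+\sum_{j\ge0}\big(r^{j-3}T_{j+2}(t_{j+2})+U_j(t_{j+2})+\Lc v_j+W_j(v_j)\big)\Big].
\end{equation}
Its coefficient $\psi_k$, for $k\ge2$, is $T_k(t_k)$ plus terms which depend only on $t_2,\dots,t_{k-3}$ and $v_0,\dots,v_{k-4}$. By \eqref{Gk} and Lemma~\ref{key}, condition \eqref{obs} has exactly one solution $t_k$. We then solve \eqref{rec} with $\Pi_k\theta_{k+1}=u_k|_{S^2}$. In this way $z$ determines a formal solution of \eqref{polar}.

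By induction, $t_{j+2}$ is a polynomial in $z_0,\dots,z_j$. The function $r^j\theta_{j+1}-u_j$ depends only on $z_0,\dots,z_{j-1}$.

\subsection{Summation}

For small numbers $\eps_j\le2^{-j}$ put
\[
\Phi_j=\T[\chi_{\eps_j}r^j,t_{j+2}]+\chi_{\eps_j}\big(U_j(t_{j+2})+W_j(v_j)\big).
\]
The first term is an exact flat TT tensor. Hence $\Phi_j=O(r^{j-3})$ and $\dv\Phi_j=O(r^{j-1})$, and the same holds after applying powers of $r\partial$. These bounds are uniform in $\eps_j$ and in bounded $z_0,\dots,z_j$, and the support lies in $r\le2\eps_j$. So, given numbers $b_0,\dots,b_j$, we can choose $\eps_j$ such that
\begin{equation}\label{small}
|(r\partial)^s\Phi_j|\le\eta2^{-j}r^{j-7/2},\qquad |(r\partial)^s\dv\Phi_j|\le\eta2^{-j}r^{j-3/2}
\end{equation}
for $s\le j+1$, whenever $|z_l|\le b_l$ for $l\le j$.

We shall choose $b_0,\eps_0,b_1,\eps_1,\dots$ in this order, always respecting \eqref{small}. Let $\Z=\prod_j\{|z_j|\le b_j\}$. This set is convex, and it is compact and metrizable in the product topology. For $z\in\Z$ put $\Phi=\Phi_*+\sum_j\Phi_j\in r^{-4}\A$.

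Each $\dv\Phi_j$ is orthogonal to every conformal Killing field $\xi$. Indeed, the integral of $\xi\cdot\dv\Phi_j$ is, up to sign, the limit of the flux of $\Phi_j\xi$ through small spheres about $i$. For $j\ge2$ this flux is $O(r)$. For $j=0,1$ we use that $\xi$ is $C^2$ and that its linear part at $i$ is a rotation plus a dilation. Up to $O(r^2)$, the radial and tangential parts of $\xi$ therefore have $l\le1$, while $T_{j+2}$ has $l\ge2$. Again the flux is $O(r)$.

By the Fredholm alternative there is a unique $v\in W^{2,7/4}(S)$, orthogonal to the conformal Killing fields, with $\dv\Lc v=-\dv\Phi$. It satisfies $\sup|v|\le C\sup r^{3/2}|\dv\Phi|$. The tensor
\[
\Psi=\Phi+\Lc v
\]
is TT. By \eqref{small} and the rescaled interior estimates, $r^4|\Psi|$ is bounded independently of all choices. In case (i) we also get $\|\Psi-\Psi_0\|_*\le C\eta$, with $C$ independent of the choices.

Let $\theta$ be the solution of \eqref{Lich} for $\Psi$. The series in \eqref{small} converge uniformly on $\Z$. Together with Lemma~\ref{exist}, this shows that $v$ and $\theta-1/r$ depend continuously on $z$ in the supremum norm.

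\subsection{The multipoles of the true solution}

Define the remainders
\[
\bar v_j=v-\chi_*\sum_{s<j}v_s,\qquad
\bar u_j=\theta-\chi_*\Big(\sum_{k=0}^{j+1}r^{k-1}\theta_k-u_j\Big).
\]
Say that a constant has \emph{rank} $j$ if it can be fixed in terms of the $b_s,\eps_s$ with $s<j$, whatever the later choices are. We construct closed sets $\Z=\Z_0\supset\Z_1\supset\cdots$ such that on $\Z_j$
\begin{equation}\label{ind}
|\bar u_j|+|\bar v_j|\le M_j\min(1,r^{j-1/2}),
\end{equation}
with $M_j$ of rank $j$. For $j=0$ this is the bound on $v$ together with Lemma~\ref{exist}.

Assume \eqref{ind} for some $j$. All constants in the following estimates have rank $j$. We have
\[
\dv\Lc\bar v_j=-\dv\Phi_*-\sum_{s<j}\dv\big(\Phi_s+\Lc(\chi_*v_s)\big)-\sum_{s\ge j}\dv\Phi_s .
\]
The first two terms are negligible, uniformly in $z$. The last is $O(r^{j-3/2})$ by \eqref{small}. So Lemma~\ref{taylor} applies to $\bar v_j$, and in particular $\Lc\bar v_j=O(r^{j-3/2})$. Now write
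\[
\Psi=\Phi_*+\sum_{s<j}\big(\Phi_s+\Lc(\chi_*v_s)\big)+\sum_{s\ge j}\Phi_s+\Lc\bar v_j
\]
and compare with \eqref{fpsi}. Using \eqref{small} and \eqref{ind} we find
\[
r^5\Psi=\sum_{k=1}^{j+1}r^k\psi_k+O(r^{j+3/2}),\qquad r\theta=\sum_{k=0}^{j}r^k\theta_k+O(r^{j+1/2}).
\]
Since $r^5\Psi=O(r)$ and $r\theta\ge c$, the right side of \eqref{polar} agrees with its formal series up to $O(r^{j+2})$. The formal series solves \eqref{polar}, and $u_j$ is harmonic. Hence $L\bar u_j=O(r^{j-1})$, and Lemma~\ref{taylor} applies to $\bar u_j$ as well.

We obtain a pair of polynomials $z_j'(z)=(u_j',v_j')$ of the same type as $z_j$, with
\begin{equation}\label{next}
|z_j'|\le C,\qquad |\bar u_j-\chi_*u_j'|+|\bar v_j-\chi_*v_j'|\le Cr^{j+1/2},
\end{equation}
where $C$ has rank $j$. \emph{We choose $b_j$ to be this constant}, and then we choose $\eps_j$.

The remainders are continuous in $z$ in the supremum norm, and \eqref{next} is uniform. So $z_j'$ is continuous on $\Z_j$, and the set
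\[
\Z_{j+1}=\{z\in\Z_j:\ z_j'(z)=z_j\}
\]
is closed. On this set
\[
\bar v_{j+1}=\bar v_j-\chi_*v_j',\qquad
\bar u_{j+1}=\bar u_j-\chi_*u_j'-\chi_*(r^{j+1}\theta_{j+2}-u_{j+1}).
\]
The last bracket depends only on $z_0,\dots,z_j$. Thus \eqref{next} gives \eqref{ind} for $j+1$.

\subsection{The fixed point}

By Tietze's theorem, extend each $z_j'$ from $\Z_j$ to a continuous map on $\Z$ with values in the ball $|z_j|\le b_j$. Then $z\mapsto(z_j'(z))_{j\ge0}$ is a continuous map of $\Z$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. By induction on $j$, this point lies in every $\Z_j$. So \eqref{ind} holds at this point for all $j$.

The Schauder estimates on rescaled annuli show that all derivatives $(r\partial)^sv$ are bounded. They then show the same for $(r\partial)^s(r\theta)$. Interpolating between these bounds and \eqref{ind}, we see that the expansions of $v$ and $r\theta$ can be differentiated any number of times.

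Thus $v$ is smooth on $S$, $\Psi$ is admissible, and $r\theta\in\A$. Finally,
\[
\Psi-\Phi_*=r^{-3}T_2(t_2)+O(r^{-2}),
\]
and $T_2$ has no part with $l\le1$. So the momenta are $P$ and $J$. Replacing $\eta$ by a fixed small multiple of itself completes the proof. \qed

\section{Convergent expansions}

\subsection{Proof of Theorem \ref{T2}}

We first simplify $\Psi_0$ near $i$. In a ball where $h=\delta$, the part of $\Psi_0$ with $l\ge2$ lies in $r^{-3}\A$ and is a sum of modes \eqref{modes}. The coefficients $f$ and all $N^sf$ decrease faster than any power of $l$, uniformly in $r$. Replace every $f$ by $(1-\chi_{\eps'})f$. The result is admissible and has the same momenta. The change is supported in $r\le2\eps'$ and has norm $\|\cdot\|_*=O(\eps')$. So we may assume that near $i$
\[
r^5\Psi_0=r\psi_1+r^2\psi_2+r^3\psi_3 ,
\]
with only modes $l\le1$. From now on $\Psi_0$ is fixed, $\eps$ is small, and $\rho=r/\eps$. Constants do not depend on $\eps$.

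\medskip\noindent\emph{Step 1: power series.}
Let $w(k)$ be a non-decreasing weight with $w(0)=1$, $w(1)\le4$ and $w(k+l)\le w(k)w(l)$. Let $\W_w$ be the space of series $f=\sum_{k\ge0}\rho^kf_k$, where $f_k$ is a scalar or matrix valued sum of harmonics of degree at most $3k$, with the norm
\[
\|f\|_w=\sum_kw(k)\,\|f_k\|_{H^{3/2}(S^2)}<\infty .
\]
Since $H^{3/2}(S^2)$ is an algebra, so is $\W_w$, with a constant independent of $w$. We write $\W_s$ for the space defined in the same way with the weight $(1+k)^s$.

On series without constant term define $\G$ as follows. It multiplies $\Pi_lf_k$ by $1/((k-1-l)(k+l))$ if $l\ne k-1$, and by $0$ if $l=k-1$. Thus $\G$ inverts $N(N-1)+\Delta_{S^2}$ on the non-resonant terms. If $P\ne0$, put
\[
\Rc f=\sum_{k\ge2}\rho^k\,T_k(\Pi_kf_{k+1}).
\]
By Lemma~\ref{key}, $\|T_k(t)\|_{H^{3/2}}$ is comparable to $\|t\|_{H^{3/2}}$, uniformly in $k$. So $\G$ and $\Rc$ are bounded on $\W_w$, uniformly in $w$.

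For a function $u=\sum_lu_l$ on $S^2$, with $u_l\in\Hh_l$, put
\[
H_u=\sum_l\rho^{l+1}u_l,\qquad |u|_s=\sum_l(1+l)^s\|u_l\|_{H^{3/2}} .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
|u|_s\le C\|u\|_{H^{s+5/2}},\qquad \big|\,\G f|_{\rho=1}\big|_{s+1}\le C_s\|f\|_{\W_s}.
\end{equation}
The second estimate uses $l\le3k$ and the uniform bound on $\sum_{l\ne k-1}(k-1-l)^{-2}$.

Let $P\ne0$. The unknowns are a scalar series $U$ without constant term and a series $T=\sum_{k\ge2}\rho^kT_k(t_k)$. Put
\[
\phi=\rho\psi_1+\eps\rho^2\psi_2+\eps^2\rho^3\psi_3+T,\qquad F=|\phi|^2(1+U)^{-7},
\]
and consider the system
\begin{equation}\label{sys}
U=H_u-\tfrac18\eps^2\,\G F,\qquad
T=-\tfrac12\,\Rc\big(F-2\rho\,\psi_1\cdot T-\rho^2|\psi_1|^2\big).
\end{equation}
We have $\Rc(\rho\,\psi_1\cdot T)=T$ and $\Rc(\rho^2|\psi_1|^2)=0$. So the second equation says that $\Rc F=0$.

Suppose that $\|U\|_w,\|T\|_w\le\delta$, with $\delta$ small. The first right side in \eqref{sys} has Lipschitz constant $O(\eps^2)$. The second has Lipschitz constant $O(1)$ in $U$ and $O(\eps+\delta)$ in $T$, and it is $O(\eps)$ at $U=T=0$. Fix $K$ large and then $\delta$ small. Then \eqref{sys} is a contraction on the ball of radius $\delta$ for the norm $\max(K\|U\|_w,\|T\|_w)$, provided that
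\begin{equation}\label{thresh}
\eps\le\eps_0,\qquad\|H_u\|_w\le\delta_0 .
\end{equation}
The numbers $K,\delta,\eps_0,\delta_0$ do not depend on $w$. The solution is unique in that ball, depends continuously on $u$, and satisfies
\begin{equation}\label{bound}
\|U\|_w+\|T\|_w\le C(\eps+\|H_u\|_w).
\end{equation}
From $\Rc F=0$ we get $\Pi_kF_{k+1}=0$ for $k\ge2$. This also holds for $k=0,1$, because $F_1=0$ and $F_2=|\psi_1|^2$. Therefore
\begin{equation}\label{loc}
\big(N(N-1)+\Delta_{S^2}\big)U=-\tfrac18\eps^2|\phi|^2(1+U)^{-7}.
\end{equation}
This is equation \eqref{polar} for $\hat\theta=1+U$ and $\psi=\eps\phi$.

If $P=0$, put $T=0$. Solve the first equation in \eqref{sys} in the closed subalgebra of series whose $k$-th coefficient has degree at most $k$. The tensors $\psi_2$ and $\psi_3$ have $l\le1$, so their scalar products have degree at most $2$. Since $|\phi|^2$ starts at order $\rho^4$, the coefficient $F_k$ has degree at most $k-2$. There is no resonance, and \eqref{bound} and \eqref{loc} hold again.

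\medskip\noindent\emph{Step 2: extension to $\tilde S$.}
Take $w=1+k$ and let $u$ satisfy \eqref{thresh}. Define
\[
\Psi^u=\Psi_0+\eps^{-1}\sum_{k\ge2}\T[f_k,t_k],\qquad f_k=\rho^{k-2}\chi\big(1+k(\rho-1)\big),
\]
with $\Psi^u=\Psi_0$ if $P=0$. Each summand is TT and is supported in $\rho\le1+1/k$. For $\rho\le1$ we have $r^5\Psi^u=\eps\phi$.

Let $\Omega=\{1/4<\rho<2\}$, with coordinates $x/\eps$. On $\Omega$ the $s$-th derivative of $f_k$ has $L^2$ norm $O(k^{s-1/2})$. By \eqref{modes} and Lemma~\ref{key},
\[
\|r^3\T[f_k,t]\|_{H^s(\Omega)}\le C_sk^{s-1/2}\|t\|_{L^2}\le C_sk^{s-2}\|t\|_{H^{3/2}} .
\]
Hence, for integers $s\ge1$,
\begin{equation}\label{ext}
\|\eps^{-1}r^5(\Psi^u-\Psi_0)\|_{H^{s+2}(\Omega)}\le C_s\|T\|_{\W_s}.
\end{equation}
Now $H^3(\Omega)\subset C^1$, and for $\rho\le1/2$ the series converges geometrically. It follows that $\Psi^u$ is a $C^1$ TT tensor and that
\begin{equation}\label{close}
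\|\Psi^u-\Psi_0\|_*\le C\|T\|_{\W_1}.
\end{equation}

Let $\theta^u$ be the solution of \eqref{Lich} for $\Psi^u$, and let $b$ be the restriction of $r\theta^u-1$ to $\rho=1$. By Lemma~\ref{exist} and \eqref{close}, $r\theta^u-1=O(\eps)$ on $\Omega$. There it satisfies \eqref{loc} with $\phi$ replaced by $\eps^{-1}r^5\Psi^u$, which is bounded in $H^3(\Omega)$. Interior elliptic estimates show that $r\theta^u-1$ is $O(\eps)$ in $H^5$ near $\rho=1$. The trace theorem and \eqref{trace} give $|b|_2\le C\eps$. Put
\begin{equation}\label{uprime}
u'=b+\tfrac18\eps^2\,\G F|_{\rho=1}.
\end{equation}
Then $|u'|_2\le C_1\eps$, where $C_1$ does not depend on $u$ or $\eps$.

Fix $\eps$ so small that $\|H_u\|_{\W_1}\le\delta_0/2$ on the set $\{|u|_2\le C_1\eps\}$. This set is convex, and it is compact for $|\cdot|_1$. The map $u\mapsto u'$ sends it into itself. Each component $u_l'$ is continuous in $u$, by \eqref{sys}, \eqref{ext} and Lemma~\ref{exist}. On this compact set, that implies continuity for $|\cdot|_1$. By Schauder's theorem there is a fixed point $u=u'$.

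At the fixed point, $U|_{\rho=1}=b$. So $(1+U)/r$ and $\theta^u$ are positive solutions of the same equation in $0<r<\eps$, with the same boundary values. Their difference $y$ is bounded and satisfies $\Delta y=Vy$ with $V\ge0$. Comparing $\pm y$ with arbitrarily small multiples of $1/r$ gives $y=0$. Thus
\[
r\theta^u=1+U,\qquad r^5\Psi^u=\eps\phi\qquad\text{for }r\le\eps .
\]

\medskip\noindent\emph{Step 3: smoothness across $\rho=1$.}
Suppose that $|u|_s<\infty$ for some integer $s\ge1$. Take $w(k)=(1+k)(1+\gamma k)^{s-1}$. For small $\gamma>0$ we have $w(1)\le4$, and by dominated convergence $\|H_u\|_w\le\delta_0$. Step 1 therefore gives a solution of \eqref{sys} in $\W_w$, for the same $\eps$. By uniqueness in $\W_1$ it is the solution we already have. So $T$ and $F$ belong to $\W_s$.

By \eqref{ext}, $\Psi^u\in H^{s+2}(\Omega)$. Hence $\theta^u$ is $H^{s+4}$ near $\rho=1$, and $b\in H^{s+7/2}(S^2)$. Now \eqref{trace} and \eqref{uprime} give $|u|_{s+1}<\infty$. By induction, $\Psi^u$ and $\theta^u$ are smooth on $\tilde S$.

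The coefficients of $\rho^k$ in $U$ and $\phi$ are uniformly bounded and have degree at most $3k$. So they extend holomorphically to a fixed complex neighborhood of $S^2$, with bounds $C^k$. This proves analyticity near $r=0$. The tensor $\Psi=\Psi^u$ is admissible. It has the momenta of $\Psi_0$, because $T$ has no part with $l\le1$. It equals $\Psi_0$ for $r\ge2\eps$, and $\|\Psi-\Psi_0\|_*=O(\eps)$ by \eqref{bound} and \eqref{close}. Taking $\eps$ small completes the proof. \qed

\subsection{Proof of Corollary \ref{C3}}

We begin with the usual cut-off argument, compare \cite{CS}. On an asymptotically Euclidean manifold, the operators $\dv\Lc$ and $\tilde D^a\tilde D_a-V$, with $0\le V\in L^p_{-2-q}$, are isomorphisms from $W^{2,p}_{-q}$ to $L^p_{-2-q}$ \cite{CO,M}. Since
\[
(g,K,y)\mapsto8\Delta_gy-R_gy+|K|_g^2\,y^{-7}
\]
vanishes at $(\tilde h,\tilde\Psi,1)$ and has $y$-derivative $8(\tilde D^a\tilde D_a-|\tilde\Psi|^2)$ there, the implicit function theorem applies. For all $(g,K)$ close to $(\tilde h,\tilde\Psi)$ it gives a positive solution $y\in1+W^{2,p}_{-q}$ of the Lichnerowicz equation, depending continuously on $(g,K)$.

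Cut $\tilde h$ off to $\delta$ at large radii, obtaining metrics $g_\nu\to\tilde h$. Cut $\tilde\Psi$ off to zero, take the $g_\nu$-trace-free part, and add $\Lc v_\nu$ to make it divergence-free. This gives TT tensors $K_\nu\to\tilde\Psi$, and solutions $y_\nu\to1$.

Outside a compact set, $v_\nu$ decays and solves the flat equation $\dv_0\Lc_0v_\nu=0$. There it is the convolution of the fundamental solution with a compactly supported source. Hence $K_\nu$ has a convergent expansion in $1/\tilde r$, whose leading term is a Bowen--York tensor.

Choose a smooth function $\omega>0$ with $\omega=\tilde r$ near infinity. After inversion, $h_\nu=\omega^{-4}g_\nu$ is a smooth metric on the one-point compactification $S$, equal to $\delta$ near $i$. The tensor $\omega^2K_\nu$ is admissible.

The function $\omega y_\nu$ is a positive supersolution of $L$ which tends to infinity at $i$. Suppose that the lowest eigenvalue of $-L$ were not positive. Then the quotient of $\omega y_\nu$ by the first eigenfunction would be superharmonic for a conformal metric, non-constant, and would attain a minimum. This is impossible, so \eqref{H} holds.

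Now apply Theorem~\ref{T2} with $\eta=\eta_\nu$ sufficiently small. Since $q<1$, the norm $\|\cdot\|_*$ controls the change of $K_\nu$ in $W^{1,p}_{-1-q}$. By the uniqueness in Lemma~\ref{exist}, the new conformal factors are those given by the implicit function theorem, so they tend to $1$. This proves the approximation. The ADM energy and linear momentum are continuous on vacuum data in this topology \cite{CS}, \cite[Prop.~19]{EHLS}. \qed

\section{Final comments}

For $P\ne0$ we have used only the structure of the recursion \eqref{rec}, and not the origin of the resonant terms. This is why Theorem~\ref{T1} needs no smoothness of $h$ at $i$, and no analogue of the condition $r^8|\Psi|^2\in C^\infty+rC^\infty$ of \cite{DF}. The constant in Lemma~\ref{key} grows like $1/|P|$, so the construction is not uniform as $P\to0$. We make no claim for non-smooth conformal metrics with $P=0$.

Two questions remain open. The first is whether convergence can be achieved for $P\ne0$ when $h$ is analytic but not conformally flat near $i$. The proof of Theorem~\ref{T2} uses that no derivatives of $U$ appear on the right side of \eqref{loc}, and this fails for a curved metric. The second concerns the evolution. The absence of logarithms on the initial slice does not imply a smooth null infinity \cite{F98,VK}. The data constructed here allow that problem to be studied for boosted systems without logarithms already present at the initial time.

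\end{document}
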